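# The minimax rate for the base measure of a hierarchical Dirichlet process mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $m$ groups of $n$ noisy samples. The mixing measure of each group is a Dirichlet process with concentration $\alpha$ and an unknown base measure on $[-1,1]^d$. We show that every base measure can be estimated in Wasserstein distance at the rate
$$n^{-1/2}+m^{-1/\max(2,\,d+\alpha)},$$
with an extra logarithm when $d=\alpha=1$. This holds for every noise law, and both exponents are optimal for smooth noise. The same exponents are attainable when the noise law is unknown. For Gaussian noise and many groups we find the minimax risk up to constants, and show that the hierarchical Dirichlet process posterior attains it.

## 1. Introduction

Let $\Theta=[-1,1]^d$, let $\alpha>0$ be known, and let $F$ be a probability law on $\mathbb R^d$. For an unknown $G\in\mathcal P(\Theta)$, the data are generated by
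$$Q_1,\dots,Q_m\overset{\rm iid}\sim \mathrm{DP}(\alpha G),\qquad Y_{i1},\dots,Y_{in}\mid Q_i\overset{\rm iid}\sim Q_i*F .$$
Write $\mathbb P_G$ for the law of the array $Y$. A Dirichlet process prior on $G$ gives the hierarchical Dirichlet process (HDP) mixture [2]. We study its posterior and the minimax risk
$$\mathcal R(m,n)=\inf_{\hat G}\sup_{G\in\mathcal P(\Theta)}\mathbb E_G W_1(\hat G,G).$$

### Previous results

Nguyen [1] proved that the HDP posterior contracts at a rate $\varepsilon_{mn}+\Delta_n$, assuming that $\alpha\le1$ and that the true base measure has finite or geometrically sparse support. For Gaussian noise, $\varepsilon_{mn}$ is $n^d/\sqrt m$ up to logarithms. The term $\Delta_n$ is a negative power of $\log n$ for finite support of unknown size, and a negative power of $\log\log n$ for "ordinary sparse" support. He asked for a minimax theory, for the case of fixed $n$, and for a treatment of general nonatomic base measures.

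Later work treats finite mixtures of products and finite admixtures [3, 4]; see also [5] on Gaussian admixtures. Catalano et al. [6] study the group densities under the HDP. To my knowledge, no polynomial rate for general base measures, and no matching lower bound, was known.

For ungrouped Gaussian mixtures with compact mixing measure, the optimal $W_1$ rate from $T$ observations is $\log\log T/\log T$ (see [7]). Faster rates are known at a fixed finite mixture [8], and near-polynomial rates are known for local features [9].

### New results

Put
$$s=\max(2,d+\alpha),\qquad r(m,n)=n^{-1/2}+m^{-1/s}.$$
Constants $c,C>0$ may depend on $d,\alpha,F$, the prior, and fixed parameters such as $\epsilon,\delta$. They never depend on $m$, $n$ or the base measure.

**Theorem 1 (upper bound).** For every noise law $F$ and all $m,n\ge1$,
$$\mathcal R(m,n)\le C\,r(m,n).$$
When $d=\alpha=1$, the term $m^{-1/2}$ is multiplied by $\sqrt{\log(em)}$.

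Call $F$ *smooth* if it has a positive $C^\infty$ density $f$ with $\int(\partial^\beta f)^2/f<\infty$ for every multi-index $\beta$. Gaussian, Student, Cauchy and logistic laws are smooth.

**Theorem 2 (lower bound).** If $F$ is smooth, then for every $\epsilon>0$ and all $m,n\ge1$,
$$\mathcal R(m,n)\ge c\,(mn)^{-\epsilon}\,r(m,n).$$

Thus $\mathcal R=r^{1+o(1)}$ for smooth noise whenever $\log m\asymp\log n$. With $T=mn$ observations, the best grouping has risk $T^{-1/(s+2)+o(1)}$, although $T$ independent draws from $G*F$ give only a logarithmic rate for Gaussian noise.

For many groups we obtain the exact order. With $\ell=\log m$, let
$$\rho(m,n)=\begin{cases}(n\ell)^{-1/2},&\ell\le n,\\[2pt] \ell^{-1}\log(e\ell/n),&\ell>n.\end{cases}$$

**Theorem 3 (many groups).** Fix $\delta>0$ and let $m\ge\max(3,n^{s/2+\delta})$. Then $\mathcal R\le C\rho$ for every $F$, and $\mathcal R\ge c\rho$ for standard Gaussian $F$.

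This includes fixed $n$. The rate $(n\log m)^{-1/2}$ also appears for binomial mixtures [10].

**Theorem 4 (unknown noise).** Suppose $F$ has mean zero, finite moments of all orders, and second moment at most $v$. For every $\epsilon>0$ there is an estimator, depending on $F$ only through $v$, whose maximal risk is at most $C(mn)^\epsilon r(m,n)$.

Now take the prior $\Pi=\mathrm{DP}(\alpha_0H)$. As in [1], assume that $H\in\mathcal P(\Theta)$ gives mass at least $ct^d$ to each ball of radius $t\le1$ centred in $\Theta$. For a true base measure $G_0$, let $N$ be the least positive number of cubes of side $n^{-1/2}$ that together carry $G_0$-mass at least $1-(mn)^{-2}$. Always $N\le Cn^{d/2}$.

**Theorem 5 (HDP posterior).** Let $F$ be smooth, let $\epsilon>0$, and suppose $B=\lceil N(mn)^\epsilon\rceil\le m$. Then
$$\mathbb E_{G_0}\,\Pi\Big(W_1(G,G_0)>64\,\mathcal R(\lfloor m/B\rfloor,n)\ \Big|\ Y\Big)\le \frac C{mn}.$$
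Consequently, for every $\epsilon,\delta>0$:

1. Uniformly over all $G_0$, the posterior contracts at rate $n^{-1/2}+(mn)^\epsilon(n^{d/2}/m)^{1/s}$.
2. If $m\ge n^{(d+s)/2+\delta}$, it contracts uniformly at rate $\rho(m,n)$. This is the exact minimax order for Gaussian noise.
3. If $N=(mn)^{o(1)}$, it contracts at rate $(mn)^\epsilon r(m,n)$. This covers finite support, the supersparse measures of [1], and $\Pi$-almost every $G_0$.

Two questions remain open: the subpolynomial factor in $\mathcal R$ outside Theorem 3, and whether the HDP posterior is minimax for diffuse $G_0$ outside the range in item 2.

**Why $d+\alpha$?** The following picture is only motivation. With probability about $h^\alpha$, a group puts all but $h$ of its mass on one atom. It then reveals one draw from $G$ to accuracy $h+n^{-1/2}$. Resolving $G$ at scale $h$ takes $h^{-d}$ draws, so we need $mh^\alpha\gtrsim h^{-d}$. The upper bound exploits this through a stable inversion of the Markov–Krein identity. The lower bound shows that the other groups can be made uninformative at scale $h$.

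## 2. Standard facts

Write $(a)_k$ for the rising factorial, $Qg=\int g\,dQ$, and $\chi_G(\xi)=\int e^{\mathrm i\xi\cdot\theta}dG(\theta)$. Facts (D1)–(D4) are in [13, Chapter 4].

**(D1)** A gamma process with shape measure $\beta$ equals $\gamma Q$, where $\gamma\sim\mathrm{Gamma}(\beta(\Theta))$ and $Q\sim\mathrm{DP}(\beta)$ are independent. Adding independent gamma processes adds their shapes.

**(D2)** If $Q\sim\mathrm{DP}(\beta)$ and $\zeta_0\mid Q\sim Q$, then $Q\mid\zeta_0\sim\mathrm{DP}(\beta+\delta_{\zeta_0})$.

**(D3)** A sample from $Q\sim\mathrm{DP}(\alpha G)$ can be generated by drawing a random partition, whose law does not depend on $G$, and giving its blocks i.i.d. values from $G$.

**(D4)** $\mathrm{DP}(\alpha G)$ is the law of $\sum_l V_l\prod_{i<l}(1-V_i)\,\delta_{\theta_l}$, with independent $V_l\sim\mathrm{Beta}(1,\alpha)$ and $\theta_l\sim G$.

We also use the Markov–Krein identity of Cifarelli and Regazzini [11, 12]. If $Q\sim\mathrm{DP}(\beta)$ and $\beta$ has total mass $b$, then
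$$\mathbb E\,(Qg)^{-b}=\exp\Big(-\int\log g\,d\beta\Big).\tag{1}$$
This holds for complex $g$ with $\|g-1\|_\infty<1$. By scaling, it holds for positive $g$ bounded away from $0$ and $\infty$.

For lower bounds we use Assouad's lemma (see [15]). Suppose that measures $G_\sigma$, $\sigma\in\{0,1\}^p$, satisfy $W_1(G_\sigma,G_{\sigma'})\ge w\,\mathrm{Ham}(\sigma,\sigma')$, and that the data laws at neighbouring $\sigma$ have total variation distance at most $1/2$. Then
$$\mathcal R\ge wp/8.\tag{2}$$
The case $p=1$ is the two-point bound.

## 3. Estimating high frequencies from a low one

Choose $\omega_0>0$ such that $|\chi_F(\omega)|\ge1/2$ for $|\omega|\le\omega_0$, and fix such an $\omega$. All bounds in this section are uniform in $\omega$ and $G$.

Let $\mu$ be the law of $\zeta=e^{\mathrm i\omega\cdot\theta}$ under $G$. Put $g_k=\int\zeta^kd\mu=\chi_G(k\omega)$. For $Q\sim\mathrm{DP}(\alpha\mu)$ put $M=\int\zeta\,dQ$. By (1), for $|z|<1$,
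$$A(z):=\mathbb E(1-zM)^{-\alpha}=\exp\Big(-\alpha\int\log(1-z\zeta)\,d\mu\Big)=\exp\Big(\alpha\sum_{k\ge1}\frac{g_kz^k}{k}\Big).\tag{3}$$
So the moments of one low Fourier coefficient of $Q_i$ determine the high Fourier coefficients of $G$. The underlying algebra appears in tensor form in [4, Lemma 1]. We need to show that the inversion is stable as $k$ grows. Define
$$\Phi_w(z)=(1-wz)^{-\alpha}/A(z).$$

**Lemma 6 (maximal inequality).** For $0<h\le1/2$,
$$\mathbb E\sup_{|z|\le1-h}|\Phi_M(z)|^2\le C h^{-\alpha},$$
where $C$ depends only on $\alpha$.

*Proof.* Let $V=1-|M|^2=\int|\zeta-M|^2dQ$. For $|z|\le1-h$,
$$|1-zM|\ge\max(h,V/2)\ge(h+V)/3 .$$
Draw $\zeta_0$ from $Q$, and put
$$R=\int|\zeta-\zeta_0|^2dQ=V+|M-\zeta_0|^2,\qquad T=h+R\le5,$$
$$\Lambda(t)=\exp\Big(\alpha\int\log(t+|\zeta-\zeta_0|^2)\,d\mu(\zeta)\Big).$$
Given $Q$, the event $|M-\zeta_0|^2\le2V$ has probability at least $1/2$. On this event $|1-zM|\ge T/9$. Also $|\zeta-M|\le|\zeta-\zeta_0|+\sqrt T$. Hence
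$$\frac{|1-z\zeta|^2}{|1-zM|^2}\le\Big(1+\frac{9|\zeta-M|}T\Big)^2\le C\,\frac{T+|\zeta-\zeta_0|^2}{T^2}.$$
Take logarithms, integrate against $\alpha\mu$, and exponentiate. This gives $\sup_z|\Phi_M|^2\le CT^{-2\alpha}\Lambda(T)$ on the event. The left side depends only on $Q$, so
$$\mathbb E\sup_z|\Phi_M|^2\le C\,\mathbb E[T^{-2\alpha}\Lambda(T)].$$

By (D2) and (1), $\mathbb E[(t+R)^{-\alpha-1}\mid\zeta_0]=1/(t\Lambda(t))$. Markov's inequality gives
$$\mathbb P(R\le t\mid\zeta_0)\le2^{\alpha+1}t^\alpha/\Lambda(t).$$
Since $\Lambda$ is increasing, the event $t/2\le T<t$ contributes at most $Ct^{-\alpha}$ to $\mathbb E[T^{-2\alpha}\Lambda(T)\mid\zeta_0]$. Sum over $t=2^jh$, $j\ge1$. ∎

Put $X_{ij}=e^{\mathrm i\omega\cdot Y_{ij}}/\chi_F(\omega)$. Given $Q_i$, these variables are i.i.d. and bounded by $2$. Their conditional mean $M_i$ has the law of $M$. For $0\le k\le n$, the statistic
$$U_k(X_i)=\binom nk^{-1}\sum_{|S|=k}\ \prod_{j\in S}X_{ij}$$
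is conditionally unbiased for $M_i^k$. With $\mathsf D=z\,d/dz$, define $\hat g_k=\hat g_k(\omega)$ by the formal power series
$$\hat A(z)=\sum_{k=0}^n\frac{(\alpha)_k}{k!}\Big(\frac1m\sum_{i=1}^mU_k(X_i)\Big)z^k,\qquad \frac{\mathsf D\hat A}{\hat A}=\alpha\sum_{k\ge1}\hat g_kz^k.\tag{4}$$

**Proposition 7.** For $1\le K\le n$,
$$\sum_{k=1}^K\mathbb E\min(1,|\hat g_k-g_k|^2)\le \frac Cm\,K^{1+\alpha}e^{16K^2/n}.$$

*Proof.* For a power series, let $\|\cdot\|_p$ be the $\ell^p$ norm of its coefficients of degree at most $K$. Then $\|uv\|_p\le\|u\|_1\|v\|_p$. Write $\hat A/A=1+E$, where $E=\sum_{k\ge1}e_kz^k$.

*Step 1: a variance formula.* Write $\Phi_w(z)=\sum_kP_k(w)z^k$. The polynomial $P_k$ has degree at most $k$, and $\mathbb EP_k(M)=0$ for $k\ge1$ by (3). For $k\le n$, $e_k$ is the average over groups of $P_k$ with each $w^l$ replaced by $U_l(X_i)$. In particular $\mathbb Ee_k=0$.

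Expanding $X_{ij}=M_i+(X_{ij}-M_i)$ gives Hoeffding's decomposition of the $i$th summand:
$$\sum_{j=0}^k\frac{P_k^{(j)}(M_i)}{j!}\,U_j(X_i-M_i).$$
Given $Q_i$, the variables $U_j(X_i-M_i)$ are orthogonal, with second moments at most $4^j/\binom nj$. Therefore
$$m\,\mathbb E\|\mathsf DE\|_2^2\le\sum_{j=0}^K4^j\binom nj^{-1}\,\mathbb E\Big\|\mathsf D\,\frac{\partial_w^j\Phi_w}{j!}\Big|_{w=M}\Big\|_2^2.\tag{5}$$

*Step 2: the derivatives.* Let $|w|\le1$ and $b(z)=z/(1-wz)$. Then $\partial_w^j\Phi_w=(\alpha)_j\,b^j\Phi_w$, and
$$\mathsf D(b^j\Phi_w)=b^j\Phi_w\,L_j,\qquad L_j=\sum_{k\ge0}\big(\alpha(w^k-g_k)+jw^k\big)z^k .$$
We have $\|b^j\|_1\le\binom Kj$. The coefficients of $L_j$ are bounded by $2\alpha+j$.

Apply Parseval's identity on the circle of radius $t=1-1/(2K)$, for which $t^{-K}\le2$:
$$\|\Phi_wL_j\|_2^2\le t^{-2K}\,\frac{(2\alpha+j)^2}{1-t^2}\sup_{|z|=t}|\Phi_w|^2\le8K(2\alpha+j)^2\sup_{|z|=t}|\Phi_w|^2 .$$
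Now use Lemma 6, the bound $(2\alpha+j)(\alpha)_j/j!\le C2^j$, and $\binom Kj/\binom nj\le(K/n)^j$. Then (5) gives
$$\mathbb E\|\mathsf DE\|_2^2\le\frac{CK^{1+\alpha}}m\sum_{j=0}^K\binom Kj\Big(\frac{16K}n\Big)^j\le\frac{CK^{1+\alpha}}m\,e^{16K^2/n}.\tag{6}$$

*Step 3: the logarithm.* On a dyadic block $2^j\le k<2^{j+1}$, $k\le K$, Cauchy–Schwarz gives $\sum|e_k|\le2^{-j/2}(\sum k^2|e_k|^2)^{1/2}$. Apply (6) with $\min(2^{j+1},K)$ in place of $K$, and sum over blocks by Minkowski's inequality. Since $\sum_{2^j\le K}2^{j\alpha/2}\le CK^{\alpha/2}$,
$$\mathbb E\|E\|_1^2\le CK^\alpha e^{16K^2/n}/m.\tag{7}$$

By (3) and (4), $\alpha\sum_{k\ge1}(\hat g_k-g_k)z^k=\mathsf DE/(1+E)$. If $\|E\|_1\le1/2$, then $\|(1+E)^{-1}\|_1\le2$. The sum in the proposition is therefore at most
$$4\alpha^{-2}\,\mathbb E\|\mathsf DE\|_2^2+K\,\mathbb P(\|E\|_1>1/2).$$
Conclude by (6), (7) and Markov's inequality. ∎

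## 4. The upper bounds

### The estimator

For a bounded, compactly supported function $u$, let $\check u(x)=(2\pi)^{-d}\int e^{-\mathrm i\xi\cdot x}u(\xi)\,d\xi$. Define
$$\|u\|_*=\sup_\varphi\Big|\int\varphi\,\check u\Big|,$$
where $\varphi$ ranges over the 1-Lipschitz functions that vanish outside the ball of radius $2\sqrt d$. These functions are bounded in the Sobolev space $H^1$, so
$$\|u\|_*^2\le C\int\frac{|u(\xi)|^2}{1+|\xi|^2}\,d\xi.\tag{8}$$

Fix a smooth $\psi:\mathbb R^d\to[0,1]$ that equals $1$ on $|\xi|\le\omega_0/2$ and is supported in $|\xi|<\omega_0$. Every 1-Lipschitz function on $\Theta$ that vanishes at $0$ extends to an admissible $\varphi$. The inverse transform of $\psi(\cdot/t)$ has integral $1$ and absolute first moment $C/t$. Kantorovich duality therefore gives, for $t>0$,
$$W_1(G,G')\le\|\psi(\cdot/t)(\chi_G-\chi_{G'})\|_*+C/t.\tag{9}$$

Given $1\le K\le n$, let $J$ be the largest integer with $2^{J+1}-1\le K$. Put
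$$\psi_0=\psi,\qquad\psi_j=\psi(2^{-j}\cdot)-\psi(2^{1-j}\cdot),\qquad\Psi=\sum_{j=0}^J\psi_j=\psi(2^{-J}\cdot).$$
Let $I_j=\{2^j,\dots,2^{j+1}-1\}$, and let $[\,\cdot\,]$ denote projection onto the complex disc of radius $3$. Define
$$\hat\chi(\xi)=\sum_{j=0}^J\psi_j(\xi)\,2^{-j}\sum_{k\in I_j}[\hat g_k(\xi/k)].\tag{10}$$
Only frequencies $|\xi/k|\le\omega_0$ are used. Let $\hat G$ be a measurable minimizer of the continuous function $G'\mapsto\|\hat\chi-\Psi\chi_{G'}\|_*$ on the compact set $\mathcal P(\Theta)$. By (9),
$$W_1(\hat G,G)\le2\|\hat\chi-\Psi\chi_G\|_*+C/K.\tag{11}$$

We have $|\hat\chi-\Psi\chi_G|\le6\mathcal X$, where $\mathcal X=\sum_{j\le J}\mathcal X_j$ and
$$\mathcal X_j(\xi)=|\psi_j(\xi)|\,2^{-j}\sum_{k\in I_j}\min\big(1,|\hat g_k(\xi/k)-\chi_G(\xi)|\big).$$
Jensen's inequality, the substitution $\xi=k\omega$, and Proposition 7 at level $2^{j+1}-1$ give
$$\mathbb E\int\mathcal X_j^2\le C\,2^{j(d+\alpha)}e^{16K^2/n}/m.\tag{12}$$
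Each $\xi$ lies in at most three of the supports of the $\psi_j$, and $1+|\xi|\asymp2^j$ on the $j$th. Hence
$$\mathbb E\int\frac{\mathcal X^2}{1+|\xi|^2}\le\frac{C\,\Sigma(K)\,e^{16K^2/n}}m,\qquad \Sigma(K)=\begin{cases}K^{s-2},&d+\alpha\ne2,\\ \log(eK),&d+\alpha=2.\end{cases}\tag{13}$$
Combining (8), (11) and (13),
$$\mathcal R(m,n)\le C\min_{1\le K\le n}\Big\{\frac1K+e^{8K^2/n}\sqrt{\Sigma(K)/m}\Big\}.\tag{14}$$

### Proof of Theorem 1

Take $K=\lfloor\min(\sqrt n,m^{1/s})\rfloor$ in (14). ∎

### Proof of the upper bound in Theorem 3

*Case $\ell\le n$.* Take $K=\lceil c_0\sqrt{n\ell}\,\rceil$ with $c_0\le1$. Then $e^{16K^2/n}\le Cm^{32c_0^2}$ and $K^2\Sigma(K)\le Cm^{s/(s+2\delta)}\ell^{s/2+1}$. For small $c_0$ their product is at most $Cm$. So (14) gives $\mathcal R\le C/K$.

*Case $\ell>n$.* We may assume $m$ is large. Take $K=\lceil n/8\rceil$, so that $e^{16K^2/n}\le Cm^{1/4}$. By (12),
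$$\mathbb E\|\hat\chi-\Psi\chi_G\|_{L^2}^2\le Cm^{-1/2}.$$
In this case let $\hat G$ minimize the $L^2$ distance, and put $\Delta=\chi_{\hat G}-\chi_G$. With probability at least $1-Cm^{-1/4}$, we have $\|\Psi\Delta\|^2_{L^2}\le m^{-1/4}$. The complementary event contributes $O(\rho)$ to the risk.

The function $\Delta$ is bounded and $2\sqrt d$-Lipschitz, and $\Psi=1$ on a ball of radius $b\ge cn$. So on the good event $|\Delta|\le Cm^{-c_1}$ on that ball, where $c_1=1/(4d+8)$.

We extrapolate this bound. Let $p=\lfloor c_2\ell/\log(e\ell/n)\rfloor$ and $L=p/(e^2\sqrt d)$. On any line through $0$, the function $\Delta$ differs from its Taylor polynomial of degree $p-1$ by at most
$$2(\sqrt d\,|\xi|)^p/p!\le2\big(|\xi|/(eL)\big)^p.$$
By Chebyshev's extremal inequality, the supremum of such a polynomial on $[-L,L]$ is at most $\max(1,2L/b)^p$ times its supremum on $[-b,b]$. Using this when $L>b$, and the direct bound when $L\le b$,
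$$\sup_{|\xi|\le L}|\Delta|\le C\max(1,2L/b)^p\,m^{-c_1}+4(2/e)^p.$$
For small $c_2\le c_1/2$ we have $2L/b\le e\ell/n$, so the first term is at most $Cm^{-c_1/2}$. Now (8) and (9), with $t=L/\omega_0$, give
$$W_1(\hat G,G)\le C/L+CL^{d/2}\big(m^{-c_1/2}+(2/e)^p\big)\le C/p\le C\rho(m,n).\qquad∎$$

### Proof of Theorem 4

Put $\eta=(mn)^\epsilon r(m,n)$. We prove the bound $C(mn)^\epsilon\eta$, which suffices because $\epsilon$ is arbitrary. We may assume that $\eta$ is small, and hence that $mn$ is large. Take $\omega_0=v^{-1/2}$. All $C^{d+2}$ norms below are on the ball $|\omega|\le\omega_0$.

Let $i^*$ minimize the sample variance $S_i=n^{-1}\sum_j|Y_{ij}-\bar Y_i|^2$. Estimate $\chi_F$ by
$$\tilde\chi(\omega)=n^{-1}\sum_je^{\mathrm i\omega\cdot(Y_{i^*j}-\bar Y_{i^*})}.$$
Use the estimator (10), with $\tilde\chi$ in place of $\chi_F$ and $K=\lceil(mn)^{-\epsilon}/\eta\rceil$. If $\tilde\chi$ has a zero in the ball, output $\delta_0$.

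*Step 1: $\|\tilde\chi-\chi_F\|_{C^{d+2}}\le C\eta$ with probability at least $1-C/(mn)$.* Let $b_i$ be the mean of $Q_i$ and $v_i=\int|\theta-b_i|^2dQ_i$. Consider the following three errors:

- $|\bar Y_i-b_i|$;
- $|S_i-v_i-\int|x|^2dF|$;
- the $C^{d+2}$ distance between the empirical characteristic function of the $Y_{ij}-b_i$ and its mean given $Q_i$.

Each has $L^q$ norm at most $C_qn^{-1/2}$ for every $q$. This follows from Rosenthal's inequality given $Q_i$. For the third error, apply it to each derivative and use the embedding $W^{d+3,q}\subset C^{d+2}$ for $q>d$. Taking $q\ge2/\epsilon$, all these errors are at most $\eta$, for every $i$, with probability at least $1-C/(mn)$.

By (D4), the first atom of $Q_i$ has weight at least $1-\eta$ with probability $\eta^\alpha$, and then $v_i\le4d\eta$. Since $m\eta^\alpha\ge(mn)^{\epsilon\alpha}$, some group has this property with probability at least $1-C/(mn)$. On the intersection of these events, $v_{i^*}\le C\eta$.

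By Taylor's formula, the centred characteristic function of $Q_{i^*}$ is then within $C\eta$ of $1$ in $C^{d+2}$. Together with the first and third error bounds, this proves the claim. We work on this event from now on.

*Step 2: the effect on the estimator.* Put $\lambda=\chi_F/\tilde\chi$. Then $\lambda(0)=1$ and $\|\lambda-1\|_{C^{d+2}}\le C\eta$. Since $K\eta$ is small, for $k\le K$ we have
$$|\lambda^k|\le3,\qquad\|\lambda^k-1\|_{C^{d+2}}\le Ck\eta.$$
Replacing $\chi_F$ by $\tilde\chi$ turns $\hat A(z)$ into $\hat A(\lambda z)$, and hence turns $\hat g_k$ into $\lambda^k\hat g_k$. The new $\hat\chi$ therefore satisfies
$$\Big|\hat\chi-\Psi\chi_G-\sum_{j\le J}2^{-j}\sum_{k\in I_j}u_{jk}\chi_G\Big|\le6\mathcal X,\qquad u_{jk}(\xi)=\psi_j(\xi)\big(\lambda(\xi/k)^k-1\big).$$
Here $\mathcal X$ is the same random function as in (13).

The function $u_{jk}(2^j\cdot)$ has support in a fixed ball and $C^{d+2}$ norm at most $Ck\eta$. Integration by parts gives $\int|x||\check u_{jk}|\le C2^{-j}k\eta\le C\eta$. Also $\int\check u_{jk}=u_{jk}(0)=0$. Hence $\|u_{jk}\chi_G\|_*\le C\eta$.

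Since $K\le2\min(\sqrt n,m^{1/s})$, the bounds (8), (11) and (13) show that the risk is at most
$$C\Big(\frac1K+\sqrt{\Sigma(K)/m}+\eta\log(eK)+\frac1{mn}\Big)\le C(mn)^\epsilon\eta.\qquad∎$$

## 5. The lower bounds

From now on $F$ is smooth. The first two lemmas adapt the moment-matching method, as used for example in [7].

**Lemma 8.** For all $G,G'$,
$$\mathrm{TV}(\mathbb P_G,\mathbb P_{G'})\le mn\min\{\mathrm{TV}(G,G'),\,C\sqrt n\,W_1(G,G')\}.$$
Suppose also that $G=\sum_ip_iG_i$ and $G'=\sum_ip_iG_i'$, where for each $i$ the probability measures $G_i,G_i'$ lie in a common ball of radius $h$ and have the same moments of degree less than $k$. Then
$$\mathrm{TV}(\mathbb P_G,\mathbb P_{G'})\le C_k\,mn\,(h\sqrt n)^k.$$
For standard Gaussian noise one may take $C_k=(k!)^{-1/2}$.

*Proof.* Let $p_\theta(y)=\prod_{j\le n}f(y_j-\theta)$. Use the same partitions in (D3) under both laws. There are at most $mn$ blocks, each of size at most $n$. So
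$$\mathrm{TV}(\mathbb P_G,\mathbb P_{G'})\le\frac{mn}2\Big\|\int p_\theta\,d(G-G')\Big\|_{L^1}.$$
By Taylor's formula, it suffices to prove $\|\partial^kp_\theta\|_{L^1}\le k!\,C_kn^{k/2}$ for derivatives in $\theta$ along any unit direction.

Expand $\partial^kp_\theta/p_\theta$ by the product rule, and group the terms by the set of factors that are differentiated. There are at most $n^k$ such sets. Each has at most $k^k$ terms, of bounded $L^2(p_\theta)$ norm. Different sets give orthogonal terms, because $\int\partial^jf=0$ for $j\ge1$. So the $L^2(p_\theta)$ norm of the ratio is $O(n^{k/2})$, and this bounds $\|\partial^kp_\theta\|_{L^1}$.

In the Gaussian case the ratio is $n^{k/2}$ times the $k$th Hermite polynomial of a standard normal variable. Its $L^2$ norm is $n^{k/2}\sqrt{k!}$. ∎

**Lemma 9.** For $k\ge3$ there are probability measures $\nu_0,\nu_1$ on $[-1,1]$ with disjoint finite supports, equal moments of degree less than $k$, and $W_1(\nu_0,\nu_1)\ge1/(k+2)$.

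*Proof.* Let $\nu_b$ be the law of $\cos((2U+b)\pi/k)$, with $U$ uniform on $\{0,\dots,k-1\}$. The Chebyshev polynomials satisfy $\nu_bT_j=0$ for $0<j<k$, and $T_k=(-1)^b$ on the support of $\nu_b$. The function $(1-x^2)T_k(x)$ is $(k+2)$-Lipschitz, and its $\nu_b$-integral is $(-1)^b/2$. ∎

Place $\nu_0,\nu_1$ on the first coordinate axis and scale them by $h\le1$. Lemma 8 and (2) give
$$\mathcal R\ge\frac h{8(k+2)}\qquad\text{whenever}\qquad C_k\,mn(h\sqrt n)^k\le\frac12.\tag{15}$$

### Proof of the lower bound in Theorem 3

Take
$$x=\max(1,\ell/n),\qquad h=\tfrac12\min(1,\sqrt{\ell/n}),\qquad k=\lceil12\ell/\log(ex)\rceil.$$
Then $eh^2n/k\le e\log(ex)/(48x)\le(ex)^{-1/2}$. Since $n\le m$ and $k!\ge(k/e)^k$,
$$mn\,(h\sqrt n)^k/\sqrt{k!}\le m^2(ex)^{-k/4}\le1/m.$$
Finally $h/k\asymp\rho(m,n)$, so (15) gives the claim. ∎

### Proof of Theorem 2

Taking $k$ large and fixed, and $h=cn^{-1/2}(mn)^{-1/k}$, in (15) gives $\mathcal R\ge c(mn)^{-\epsilon}n^{-1/2}$.

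Next take $G=p\delta_0+(1-p)\delta_{e_1}$. The data are then a randomization of $m$ independent $\mathrm{Beta}(\alpha p,\alpha(1-p))$ variables, a regular parametric family. Comparing $p=1/2$ with $p=1/2+c/\sqrt m$ gives $\mathcal R\ge cm^{-1/2}$.

It remains to show that, for every integer $L\ge2$ and every $0<\alpha'<\alpha$,
$$\mathcal R\ge c\,(mn)^{-1/L}\,(m\log(en))^{-1/(d+\alpha')}.\tag{16}$$
We shrink the support slightly, so that a group reveals only finitely many moments of $Q_i$. We then add fixed atoms whose random weights blur those moments.

*Step 1: the hypotheses.* Let $\phi(x)\in\mathbb R^D$ list the monomials of degree less than $L$, including $1$. Choose an integer $J\ge D$ and $\eta\in(0,1)$ such that, with $a=\alpha/(J+1)$,
$$(1-\eta)\,a\,(J-D+1)\ge\alpha'.$$
Choose $x_1,\dots,x_J\in\Theta$ such that any $D$ of the vectors $\phi(x_j)$ form a basis. Generic points have this property. Fix an integer $S\ge\max(3,\alpha/\eta)$, and take $\nu_0,\nu_1$ from Lemma 9 with $k=SL$. None of these choices depends on $m$ or $n$.

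Let $h=1/q$ for an integer $q\ge2$. Divide $\Theta$ into $q^d$ cubes of side $2h$, with centres $y_i$. Let $\nu_{i,b}$ be the image of $\nu_b$ under $x\mapsto y_i+hxe_1/2$. For $\sigma\in\{0,1\}^{q^d}$ put
$$G_\sigma=\frac1{J+1}\Big(\sum_{j=1}^J\delta_{x_j}+h^d\sum_i\nu_{i,\sigma_i}\Big).$$
The hypotheses are the images $G^\tau_\sigma$ under $x\mapsto\tau x$, where $n\tau^L\le1$. Testing against the distance to $\bigcup_i\operatorname{supp}\nu_{i,\sigma_i}$, and then scaling, gives
$$W_1(G_\sigma^\tau,G_{\sigma'}^\tau)\ge c\,\tau h^{d+1}\,\mathrm{Ham}(\sigma,\sigma').\tag{17}$$

*Step 2: reduction to moments.* Fix a Borel set $\mathcal A\subset(\mathbb R^d)^n$. For a nonzero finite measure $\Gamma$ on $\Theta$, let $\pi(\Gamma)$ be the probability of $\mathcal A$ under $n$ i.i.d. draws from the density $\int f(\cdot-\tau x)\,d\Gamma(x)/\Gamma(\Theta)$.

All derivatives of $f$ are integrable. By Taylor's formula, this density is within $C\tau^L$ in $L^1$ of a function determined by the vector $\Gamma\phi$. The $n$-fold products differ in $L^1$ by at most $(1+C\tau^L)^n-1\le Cn\tau^L$. Integrating over $\mathcal A$ and truncating to $[0,1]$, we obtain a Borel function $\Upsilon:\mathbb R^D\to[0,1]$ with
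$$|\pi(\Gamma)-\Upsilon(\Gamma\phi)|\le Cn\tau^L\quad\text{for all }\Gamma.\tag{18}$$

*Step 3: coupling neighbours.* Suppose two hypotheses differ only in cube $i$. By (D1), the probabilities of $\mathcal A$ for one group are $\mathbb E\pi(\Gamma_b)$, $b=0,1$, where
$$\Gamma_b=\sum_{j=1}^J\gamma_j\delta_{x_j}+\Gamma'+\gamma\,Q^{(b)}.$$
Here $\gamma_j\sim\mathrm{Gamma}(a)$, $\gamma\sim\mathrm{Gamma}(ah^d)$ and $Q^{(b)}\sim\mathrm{DP}(ah^d\nu_{i,b})$. The gamma process $\Gamma'$ accounts for the other cubes and has total shape $a(1-h^d)$. All of these are independent.

Put $t=h^{1-\eta}$. Fix a smooth $\kappa:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Given the $\gamma_j$, mark each index $j$ independently with probability $\kappa(\gamma_j/t)$. Let $\Omega$ be the event that at least $D$ indices are marked. An index is unmarked with probability at most $\mathbb P(\gamma_j\le2t)\le Ct^a$. Hence
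$$\mathbb P(\Omega^c)\le Ct^{a(J-D+1)}\le Ch^{\alpha'}.$$

*Step 4: the event $\Omega^c$.* The normalizations of $\Gamma_0$ and $\Gamma_1$ differ in total variation by at most
$$W=\frac{\gamma}{\gamma+\Gamma'(\Theta)}\sim\mathrm{Beta}\big(ah^d,a(1-h^d)\big).$$
So $|\pi(\Gamma_0)-\pi(\Gamma_1)|\le1-(1-W)^n$, and
$$\mathbb E[1-(1-W)^n]=1-\prod_{l=0}^{n-1}\Big(1-\frac{ah^d}{a+l}\Big)\le Ch^d\log(en).$$
Since $W$ is independent of the marks, $\Omega^c$ contributes at most $Ch^{d+\alpha'}\log(en)$ to $|\mathbb E\pi(\Gamma_0)-\mathbb E\pi(\Gamma_1)|$.

*Step 5: the event $\Omega$.* Condition on a pattern of marks in $\Omega$. The $\gamma_j$ remain independent. A marked one has density proportional to $x^{a-1}e^{-x}\kappa(x/t)$, with normalizing integral bounded below. The $l$th derivative of this density has $L^1$ norm at most $C_lt^{-l}$.

The vectors $\phi(x_j)$ of any $D$ marked indices form a basis. Hence $\sum_j\gamma_j\phi(x_j)$ has a smooth conditional density on $\mathbb R^D$ whose derivatives of order $S$ have $L^1$ norm at most $Ct^{-S}$. The function
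$$u(y)=\mathbb E\Big[\Upsilon\Big(y+\sum_j\gamma_j\phi(x_j)\Big)\ \Big|\ \text{marks}\Big]$$
therefore has all derivatives of order $S$ bounded by $Ct^{-S}$.

Put $\Delta_b=Q^{(b)}\phi-\phi(y_i)$, so that $|\Delta_b|\le Ch$. By (D3), the mixed moments of $\Delta_b$ of order less than $S$ are determined by the moments of $\nu_{i,b}$ of degree less than $SL$. They are thus the same for $b=0$ and $b=1$.

Given $\Gamma'$ and $\gamma$, expand $u(\Gamma'\phi+\gamma\phi(y_i)+\gamma\Delta_b)$ in powers of $\gamma\Delta_b$. The terms of order less than $S$ have equal expectations for $b=0,1$. The expected remainders are at most
$$C(h/t)^S\,\mathbb E\gamma^S=Ch^{\eta S}(ah^d)_S\le Ch^{d+\alpha}.$$
By (18), $\Omega$ contributes at most $C(h^{d+\alpha}+n\tau^L)$.

*Step 6: conclusion.* The bounds are uniform in $\mathcal A$, and the groups are independent. So neighbouring data laws satisfy
$$\mathrm{TV}\le Cm\big(n\tau^L+h^{d+\alpha'}\log(en)\big).$$
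This is at most $1/2$ for $\tau=c(mn)^{-1/L}$ and $q=\lceil C(m\log(en))^{1/(d+\alpha')}\rceil$, with $c$ small and $C$ large. By (2) and (17), $\mathcal R\ge c\tau h$. This is (16). ∎

## 6. The HDP posterior: proof of Theorem 5

We use Le Cam's testing argument (see [13]) and discretization by moment matching (as in [14]). Put $u=mn$, which we may assume is large.

*Step 1: prior mass.* Fix an integer $k>2d/\epsilon$. Condition $G_0$ on the union of its $N$ cubes. By Lemma 8, this changes the data law by at most $1/u$ in total variation.

Partition that union into at most $CNu^{2d/k}$ sets, each contained in a ball of radius $n^{-1/2}u^{-2/k}$. By Carathéodory's theorem, the measure on each set can be replaced by at most $C$ atoms, lying in $\Theta$ and in the same ball, without changing its moments of degree less than $k$. By Lemma 8, we obtain a measure $G_1$ with $p\le CNu^{2d/k}$ atoms and
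$$\mathrm{TV}(\mathbb P_{G_0},\mathbb P_{G_1})\le C/u.$$

Write $G_1$ in stick-breaking form, with atoms $z_l$ and proportions $v_l$, where $v_p=1$. In the representation (D4) of the prior, consider the event
$$|V_l-v_l|\le u^{-3}/p,\qquad|\theta_l-z_l|\le u^{-3}\qquad(l\le p).$$
Since $\log p\le C\log u$, each of these $2p$ independent conditions has probability at least $u^{-C}$. On this event, coupling the successive choices of stick gives $W_1(G,G_1)\le C_1u^{-3}$.

Let $\mathcal N=\{G:W_1(G,G_1)\le C_1u^{-3}\}$. For large $u$,
$$\Pi(\mathcal N)\ge e^{-Cp\log u}\ge2^{-B/2}.$$
By Lemma 8, $\mathrm{TV}(\mathbb P_G,\mathbb P_{G_0})\le C/u$ for every $G\in\mathcal N$.

*Step 2: a test.* Form $B$ disjoint batches of $m'=\lfloor m/B\rfloor$ groups. On each batch use an estimator with maximal risk at most $2\mathcal R(m',n)$. Put $t=32\,\mathcal R(m',n)$. Under any $G$, each estimate is farther than $t$ from $G$ with probability at most $1/16$. So the probability that at least half of them are is at most $2^B16^{-B/2}=2^{-B}$.

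Let $\varphi=1$ if at least half of the estimates are farther than $t$ from $G_0$, and $\varphi=0$ otherwise. With $\mathcal A=\{G:W_1(G,G_0)>2t\}$,
$$\mathbb E_{G_0}\varphi\le2^{-B},\qquad\sup_{G\in\mathcal A}\mathbb E_G(1-\varphi)\le2^{-B}.$$

*Step 3: the posterior.* Let $\bar{\mathbb P}=\Pi(\mathcal N)^{-1}\int_{\mathcal N}\mathbb P_G\,d\Pi$. It is within $C/u$ of $\mathbb P_{G_0}$ in total variation. It is also at most $\Pi(\mathcal N)^{-1}$ times the prior predictive law. Bayes' formula gives
$$\begin{aligned}\mathbb E_{G_0}\Pi(\mathcal A\mid Y)&\le\mathbb E_{G_0}\varphi+C/u+\bar{\mathbb E}\big[(1-\varphi)\Pi(\mathcal A\mid Y)\big]\\&\le2^{-B}+C/u+\Pi(\mathcal N)^{-1}\int_{\mathcal A}\mathbb E_G(1-\varphi)\,d\Pi\\&\le2^{-B}+C/u+2^{-B/2}.\end{aligned}$$
Since $B\ge u^\epsilon$, this is at most $C/u$.

*Step 4: the three consequences.* Items 1 and 3 follow from Theorem 1. If $B>m$, the rates they claim are bounded below and there is nothing to prove.

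For item 2, take $\epsilon$ small. Then $m'\ge m^cn^{s/2+\delta/2}$ for large $m$. Theorem 3 applies to $(m',n)$, and $\rho(m',n)\le C\rho(m,n)$.

For the examples in item 3, $N$ is bounded when the support is finite. It is at most a power of $\log(en)$ for supersparse support, by the definition in [1]. For $\Pi$-almost every $G_0$, the mass remaining after $l$ sticks in (D4) decays exponentially in $l$, by the strong law of large numbers. Hence $N=O(\log(mn))$. ∎
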